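\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The degree formula for nonnormal surfaces]{A short proof of the degree
formula for $\mathbb{Q}$-Gorenstein deformations of nonnormal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14B07, 14J17}
\keywords{Nonnormal surface, degenerate cusp, first order deformation}

\begin{abstract}
Let $H$ be a surface whose singularities are normal crossings, pinch points,
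degenerate cusps of embedding dimension at most $4$, and quotients
$(xy=0)/\ZZ_n(a,-a,1)$. Tziolas determined the support of the sheaf
$T^1_{qG}(H)$ and the degree of its locally free part on each smooth proper
component of the double curve. We give a short proof of his theorem in full.
Each correction term in the degree formula is read off from the leading
coefficients of one function on the two sheets of $H$. No ambient threefold,
blow-up or resolution is needed.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short and elementary proof of the main theorem of
Tziolas's paper \cite{Tz09}. The theorem concerns a nonnormal surface $H$ with
double curve $\Delta$, and its sheaf $T^1_{qG}(H)$ of first order
$\mathbb{Q}$-Gorenstein deformations.

Such surfaces occur as stable limits of smooth ones \cite{KSB88}. Even when
every point of $H$ can be smoothed, $H$ may have no smoothing, because
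$T^1_{qG}(H)$ may be negative on a component $C$ of $\Delta$. Tziolas expressed
the degree of the locally free part $L_C$ of $T^1_{qG}(H)\otimes\OO_C$ as the
self-intersection of the curve $\tilde C$ over $C$ in the normalization, plus
explicit terms from the pinch points and degenerate cusps. He attributes the
statement of a special case to Koll\'ar \cite{Ko91}.

The proof in \cite{Tz09} embeds $H$ in a terminal threefold obtained by
patching, and extracts a divisor over $C$ by the minimal model program. It then
finds the dual graphs of the transform of $H$, cusp by cusp, and computes
differents and intersection numbers. We know of no other proof of the full
statement, but several special cases have their own proofs. For two smooth
surfaces crossing along $C$, the sheaf $T^1$ is the tensor product of the two
normal bundles, by Friedman \cite[2.3]{Fr83}. For the extension to the points
$(xy=0)/\ZZ_n(a,-a,1)$ see Hassett \cite{Has99} and Hacking \cite[\S5]{Hac11}.
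Tziolas \cite{Tz10} treats normal crossings in any dimension by a formal
embedding. Fantechi, Franciosi and Pardini \cite{FFP20} allow pinch points and
use deformation to the normal cone.

We start from Friedman's isomorphism at the normal crossing points of $C$. As
in \cite{Tz10,FFP20}, the product of the normal bundles is formed on the double
cover of $C$. The isomorphism turns a local equation $h$ of a multiple
$N\tilde C$ into a section $\langle h\rangle$ of $L_C^{\otimes N}$.
Proposition~\ref{global} says that $\deg L_C-\tilde C^2$ is the sum of the
orders of these sections at the remaining points, divided by $N$. At a point
$xyz=0$ this is a familiar way to see the triple point formula; compare
\cite[Lemma 5.6]{So20}.

What we add is that $h$ and $\langle h\rangle$ can be written down directly at
every degenerate cusp in the theorem. For the cusp $xy=z^p+t^q$, $zt=x^r$ with
finite exponents, $h$ is the monomial $z^{pr-2}t^{qr-2}$. The same computation
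with $r=1$ covers the cusps of multiplicity three.

Section 2 fixes the local models. Section 3 states the theorem, proves its
first part and reduces the second to a local question, which is answered in
Section 4. The only result on singularities that we quote is the classical list
of equations of degenerate cusps, which is needed to state the theorem.

\section{Preliminaries}

We work with complex analytic spaces; an algebraic surface is replaced by its
analytic space. A power with exponent $\infty$ is zero, and so is its
derivative. We put $1/\infty=0$, and $\eps^2=0$.

For a reduced surface $H$ let $T^1(H)=\mathcal{E}xt^1(\Omega_H,\OO_H)$ be the
sheaf of first order deformations. If $H$ is a complete intersection
$f_1=\dots=f_c=0$, then $T^1(H)$ is the $\OO_H$-module with generators
$e_1,\dots,e_c$ and one relation $\sum_i(\partial f_i/\partial w)\,e_i=0$ for
each coordinate $w$. Here $e_i$ is the class of the deformation that replaces
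$f_i=0$ by $f_i=\eps$. For a hypersurface $F=0$ we write $[F=\eps]$ for the
generator.

\begin{definition}
The sheaf $T^1_{qG}(H)$ is locally the invariant part of the direct image of
$T^1$ of the index one cover of $H$. In particular it equals $T^1(H)$ at
Gorenstein points. Its \emph{support} is the subspace defined by its
annihilator.
\end{definition}

This is the standard definition \cite[\S3]{Hac11}, and it is the sheaf
computed in \cite{Tz09}.

\begin{definition}[\cite{Tz09}]
The singularities of \emph{class $qG$} are the normal crossing point $xy=0$,
the pinch point $x^2=y^2z$, the degenerate cusps of embedding dimension at most
$4$, and the quotients $(xy=0)/\ZZ_n(a,-a,1)$ with $(a,n)=1$.
\end{definition}

The index one cover of such a quotient is $xy=0$. A degenerate cusp is a
nonnormal Gorenstein singularity whose minimal semi-resolution has as reduced
exceptional curve $\Gamma$ a cycle of smooth rational curves or a nodal
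rational curve. We use it only through the following list.

\begin{lemma}[Karras \cite{Ka77}, Shepherd-Barron \cite{SB83}, Stevens
\cite{St98}]\label{list}
The degenerate cusps of embedding dimension at most $4$ are the following.
\begin{enumerate}
\item $x^2=y^2(z^2+y^m)$ with $1\le m\le\infty$. Here $\Gamma^2=-1$ or $-2$.
\item $T^3_{p,q}$: $xyz=x^{p+2}+y^{q+2}$ with $1\le p,q\le\infty$. Here
$\Gamma^2=-3$.
\item $T^4_{p,q,r}$: $xy=z^p+t^q$, $zt=x^r$ with $2\le p,q,r\le\infty$. Here
$\Gamma^2=-4$.
\end{enumerate}
\end{lemma}

We regroup these singularities and fix the position of the curve.

\begin{corollary}\label{models}
Let $P\in H$ be of class $qG$ and let $C$ be a branch of the singular locus at
$P$. Then $P\in C\subset H$ is isomorphic to one of the following.
\begin{itemize}
\item[(I)] $(xy=0)/\ZZ_n(a,-a,1)$ with $n\ge1$, $(a,n)=1$, and $C$ is the image
of the $z$-axis.
\item[(II)] $x^2=y^2(z^k+y^m)$, and $C$ is the $z$-axis. Either
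$(k,m)=(1,\infty)$, a pinch point, or $k=2$, a cusp with $\Gamma^2=-1$ or $-2$.
\item[(III)] $xy-z^p-t^q=zt-x^r=0$, and $C$ is the $y$-axis. Either
$p,q,r\ge2$, a cusp $T^4_{p,q,r}$, or $r=1$ and $p,q\ge3$, a cusp
$T^3_{p-2,q-2}$.
\end{itemize}
The other branches of the singular locus are these: in \textup{(II)}, the
$y$-axis if $(k,m)=(2,\infty)$; in \textup{(III)}, the $z$-axis if $p=\infty$,
the $t$-axis if $q=\infty$, and the $x$-axis if $r=\infty$.
\end{corollary}

\begin{proof}
For $r=1$, eliminating $x$ from (III) gives $yzt=z^p+t^q$. So every surface of
class $qG$ is on the list, and it remains to locate $C$. In (I) the group acts
freely off the origin, so there is only one branch. In (II), a singular point
with $y\ne0$ forces $x=z=0$ and $(k,m)=(2,\infty)$. In that case $y$ and $z$
can be interchanged.

In (III) the Jacobian minors are, up to constants,
\[
x^r,\quad xz,\quad xt,\quad pz^p-qt^q,\quad yt-prx^{r-1}z^{p-1},\quad
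yz-qrx^{r-1}t^{q-1}.
\]
On $H$ their vanishing gives in turn $zt=0$, $z^p=t^q=0$ and $xy=yt=yz=0$. So a
point is singular exactly when at most one coordinate is nonzero and
$x^r=z^p=t^q=0$. This gives the stated axes. If $r=\infty$, interchanging $x$
and $y$ moves the $x$-axis to the $y$-axis. If $q=\infty$, the $t$-axis is
moved there by $(x,y)\leftrightarrow(z,t)$ when $r\ge2$, which interchanges $p$
and $r$, and by $y\leftrightarrow t$ in $yzt=z^p$ when $r=1$. The case
$p=\infty$ is symmetric.
\end{proof}

\begin{definition}\label{type}
The germ $P\in C\subset H$ has \emph{type} $T^4_{p,q,r}$, respectively
$T^3_{p,q}$, if it is isomorphic to model (III) with exponents $(p,q,r)$,
$r\geq 2$, respectively $(p+2,q+2,1)$.
\end{definition}

\section{Local to global}

The following is \cite[Theorem 3.1]{Tz09}.

\begin{theorem}[Tziolas]\label{main}
Let $H$ be the germ of a surface along its reduced singular locus $\Delta$, a
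proper curve with smooth components. Assume that the singularities of $H$ are
of class $qG$. Let $C$ be a component of $\Delta$, let
$\pi\colon\tilde H\to H$ be the normalization, and let $\tilde C$ be the
reduced divisorial part of $\pi^{-1}(C)$.
\begin{enumerate}
\item The support of $T^1_{qG}(H)$ has dimension one and divisorial part
$\Delta$. Its embedded points are the pinch points and the degenerate cusps
other than $T^3_{\infty,\infty}$ and $T^4_{\infty,\infty,\infty}$. There is a
line bundle $L_C$ on $C$ with
\[
T^1_{qG}(H)\otimes\OO_C\cong L_C\oplus\bigoplus_P\CC_P,
\]
where $P$ runs over the degenerate cusps of embedding dimension $4$ on $C$.
\item Let $c_0$ be the number of pinch points on $C$. For $1\le i\le4$ let
$U_i$ be the set of degenerate cusps on $C$ with $\Gamma^2=-i$, and let
$c_i=|U_i|$. Then
\[
\deg L_C=\tilde C^2+c_0+2c_1+2c_2+\sum_{P\in U_3}\alpha_3(P)
+\sum_{P\in U_4}\alpha_4(P),
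\]
where, for $P\in C\subset H$ of type $T^3_{p,q}$ and $T^4_{p,q,r}$
respectively,
\[
\alpha_3(P)=1+\frac{p+q}{pq+p+q},\qquad
\alpha_4(P)=\frac{r(p+q)-4}{rpq-p-q}.
\]
For infinite exponents these expressions stand for their limits.
\end{enumerate}
\end{theorem}

Part (1) is Lemma~\ref{support}. Part (2) is proved in Section 4, where we also
see that $\tilde C$ is $\mathbb{Q}$-Cartier, so that $\tilde C^2$ is defined.

\begin{remark}
In Definition~\ref{type} the curve is always $x=z=t=0$. In items (3) and (4) of
\cite[Corollary 2.12]{Tz09} it is printed as $x=y=z=0$, which interchanges the
labels $T^4_{p,\infty,\infty}$ and $T^4_{\infty,\infty,p}$. The next example
shows that the formula requires the labelling used here.
\end{remark}

\begin{example}
Let $H\subset\mathbb{P}^4$ be the cone $xy-z^2=zt=0$, the union of a quadric
cone and two planes. Away from the vertex it has normal crossings. Consider the
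double lines $C=(x=z=t=0)$ and $C'=(x=y=z=0)$. The sheaf $T^1(H)$ is a quotient
of the normal bundle $\OO_H(2)e_1\oplus\OO_H(2)e_2$, and the relations restrict
to $ye_1=0$ on $C$ and $te_2=0$ on $C'$. Hence $\deg L_C=\deg L_{C'}=2$. The
self-intersections on $\tilde H$ are $\frac12+1$ and $1+1$. So the vertex
contributes $\frac12$ on $C$ and $0$ on $C'$. These are the values of
$\alpha_4$ for $T^4_{2,\infty,\infty}$ and $T^4_{\infty,\infty,2}$.
\end{example}

\begin{lemma}\label{support}
Part \textup{(1)} of Theorem~\ref{main} holds. In model \textup{(III)}, the
class $e_2$ generates $L_C$ if $r\ge2$, and is $y$ times a generator if $r=1$.
\end{lemma}

\begin{proof}
Let $T$ be the stalk of $T^1_{qG}(H)$ at $P\in C$, and let $Z$ be the support.

\emph{Restriction to $C$.} In (I) the class $[xy=\eps]$ is invariant, so
$T=\CC\{z^n\}[xy=\eps]\cong\OO_{C,P}$. In (II) we have a hypersurface singular
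along $C$, so $T\otimes\OO_C$ is free on the standard generator. In (III) the
relations are
\begin{equation}\label{relations}
ye_1=rx^{r-1}e_2,\qquad xe_1=0,\qquad te_2=pz^{p-1}e_1,\qquad
ze_2=qt^{q-1}e_1.
\end{equation}
On $C$ only the first survives. It reads $e_2=ye_1$ if $r=1$, and $ye_1=0$ if
$r\ge2$. This gives the torsion and the claim on $e_2$. On a smooth curve the
torsion of a coherent sheaf is a direct summand, so the decomposition follows.

\emph{The support.} We have just seen that $Z=\Delta$ as sets, and that $Z$ is
reduced at the points of model (I), hence at all but finitely many points. So
$P$ is an embedded point exactly when some function that vanishes on $\Delta$
does not annihilate $T$.

In (II), $T=\CC\{y,z\}/(w,w_y,w_z)$ with $w=y^2(z^k+y^m)$. If $w=y^2z^2$, this
ideal has order $3$ and $yz$ is such a function. Otherwise $\Delta=C$ near $P$,
the ideal has order at least $2$, and $y$ is such a function.

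In (III) with $r=1$, $T$ is the Tjurina algebra of $yzt-z^p-t^q$, whose ideal
has order $2$. So neither $z$ nor $t$ annihilates $T$, and one of them vanishes
on $\Delta$ unless $p=q=\infty$. In that case the ideal is $(yz,yt,zt)$, which
is radical.

In (III) with $r\ge2$, let $\mm$ be the maximal ideal. The two equations of $H$
have no linear terms, and the linear parts of \eqref{relations} just eliminate
$ye_1,xe_1,te_2,ze_2$. So $ze_1,te_1,xe_2,ye_2$ is a basis of $\mm T/\mm^2T$,
and none of $z,t,x$ annihilates $T$. One of them vanishes on $\Delta$ unless
$p=q=r=\infty$. In that case \eqref{relations} shows that the annihilator is
$(x,y,zt)\cap(z,t,xy)$, which is radical.
\end{proof}

Let $C^\circ\subset C$ be the set of normal crossing points; its complement is
finite. Near $Q\in C^\circ$ write $H=(F=0)$ in coordinates $(u,v,s)$ such that
\begin{equation}\label{chart}
C=(u=v=0),\qquad F\equiv uv \mod (u,v)^3.
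\end{equation}
The first sheet of $H$ has coordinates $(u,s)$ and satisfies $v=O(u^2)$. The
second has coordinates $(v,s)$ and satisfies $u=O(v^2)$. Let $h$ be an equation
of $N\tilde C$ near $\pi^{-1}(Q)$. Its leading terms on the two sheets are
$A(s)u^N$ and $B(s)v^N$ with $A,B$ units. We put
\begin{equation}\label{bracket}
\langle h\rangle=\frac{1}{AB}\,[F=\eps]^{\otimes N}\in L_C^{\otimes N}.
\end{equation}
The next lemma is Friedman's isomorphism in the form that we need.

\begin{lemma}\label{invariance}
The section $\langle h\rangle$ does not depend on $F$ or on the coordinates.
\end{lemma}

\begin{proof}
Factor $F=UV$, where $U$ and $V$ define the sheets. Comparing quadratic parts,
we can arrange that $U\equiv u$ and $V\equiv v$ modulo $(u,v)^2$. Using $U,V$
in place of $u,v$ changes neither $A$ nor $B$, so we may assume $F=uv$. Since
$H$ has embedding dimension $3$ at $Q$, two such presentations differ by a
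change of coordinates in $\CC^3$. Up to interchanging the sheets, it has
$u'=\lambda u$ and $v'=\mu v$ with units $\lambda,\mu$. Then on $C$
\[
A'B'=(\lambda\mu)^{-N}AB,\qquad [u'v'=\eps]=(\lambda\mu)^{-1}[uv=\eps],
\]
and the two factors cancel in \eqref{bracket}.
\end{proof}

Thus, for any $P\in C$, an equation $h$ of $N\tilde C$ near $\pi^{-1}(P)$ gives
a nowhere vanishing section $\langle h\rangle$ of $L_C^{\otimes N}$ on a
punctured neighbourhood of $P$.

\begin{proposition}\label{global}
Suppose that for each $P\in C\setminus C^\circ$ there are $N\ge1$ and an
equation $h$ of $N\tilde C$ near $\pi^{-1}(P)$ such that $\langle h\rangle$ is
meromorphic at $P$, of order $N\alpha(P)$. Then
\[
\deg L_C=\tilde C^2+\sum_P\alpha(P).
\]
\end{proposition}

\begin{proof}
Since $\langle h^j\rangle=\langle h\rangle^{\otimes j}$, we may use the same
$N$ everywhere. Cover $C$ by discs over which $N\tilde C$ has equations $h_i$,
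so that each point of $C\setminus C^\circ$ lies in only one disc, and use the
given equation there.

Let $D$ be the normalization of $\tilde C$ and $\rho\colon D\to C$ the induced
map, which has degree two. The pullback $M$ of $\OO_{\tilde H}(N\tilde C)$ to
$D$ has degree $N\tilde C^2$ and local generators $1/h_i$. Its norm $\Nm M$ is
the line bundle on $C$ with local generators $m_i$ and relations
$m_i=\Nm(h_j/h_i)\,m_j$, where the norm of a function is the product of its
values on the two sheets. It has the same degree as $M$, because
$\Nm\OO_D(E)=\OO_C(\rho_*E)$ for every divisor $E$.

By \eqref{bracket} we also have
$\langle h_i\rangle=\Nm(h_j/h_i)\langle h_j\rangle$. Hence the sections
$\langle h_i\rangle\otimes m_i^{-1}$ glue to a meromorphic section of
$L_C^{\otimes N}\otimes(\Nm M)^{-1}$, with divisor $\sum_P N\alpha(P)\,P$. Take
degrees and divide by $N$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

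It remains to find $h$ and $\alpha(P)$ in the three models of
Corollary~\ref{models}. Since $\tilde H$ is normal, a holomorphic function $h$
is an equation of $N\tilde C$ as soon as it has no zeros outside $\pi^{-1}(C)$
and vanishes to order $N$ on both sheets along $C^\circ$.

\subsection*{Model (I)}
The invariant function $h=x^n+y^n$ vanishes only on $C$. The quotient map is a
local isomorphism off the origin, so we may compute on $xy=0$. There $N=n$ and
$A=B=1$. Thus $\langle h\rangle=[xy=\eps]^{\otimes n}$ is a generator, and
$\alpha(P)=0$.

\subsection*{Model (II)}
The function $h=y$ vanishes only on $C$. Near a point of $C$ with $z\ne0$,
condition \eqref{chart} holds for
\[
F=x^2-y^2(z^k+y^m),\qquad u=x+z^{k/2}y,\qquad v=x-z^{k/2}y.
\]
As $y=(u-v)/(2z^{k/2})$, we get $N=1$ and $\langle y\rangle=-4z^k[F=\eps]$. So
$\alpha(P)=k$. This is $1$ at a pinch point and $2$ at a cusp with
$\Gamma^2=-1$ or $-2$.

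\subsection*{Model (III)}
Put
\[
\beta=\frac{r(p+q)-4}{rpq-p-q}
=\frac{1/p+1/q-4/(pqr)}{1-1/(pr)-1/(qr)}.
\]
Since $pr,qr\ge3$, the second expression makes sense for infinite exponents and
gives the limit of the first. We shall find $N$ and $h$ such that
\begin{equation}\label{goal}
\langle h\rangle=y^{N\beta}e_2^{\otimes N}.
\end{equation}

Where $y\ne0$ we eliminate $x=(z^p+t^q)/y$. Then $H$ is given by
\[
F=zt-y^{-r}(z^p+t^q)^r=0,
\]
and $[F=\eps]=e_2$. Condition \eqref{chart} holds with $(u,v,s)=(z,t,y)$,
because $pr,qr\ge3$. Let $S_1$ and $S_2$ be the sheets with coordinates $(z,y)$
and $(t,y)$. Write $(z^p+t^q)^r=z^{pr}+tG$ with $G\in(z,t)^2$. The equation
becomes $t(z-y^{-r}G)=y^{-r}z^{pr}$, and $G=O(z^2)$ on $S_1$. From this and its
mirror image we obtain
\begin{equation}\label{sheets}
\begin{aligned}
t&=y^{-r}z^{pr-1}\,(1+O(z))&&\text{on }S_1,\\
z&=y^{-r}t^{qr-1}\,(1+O(t))&&\text{on }S_2,
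\end{aligned}
\end{equation}
where a right-hand side with an infinite exponent is zero.

\emph{Suppose that $p,q,r$ are finite.} Take
\[
h=z^{pr-2}t^{qr-2},\qquad N=(pr-1)(qr-1)-1=r(rpq-p-q).
\]
On $H$ the equation $zt=0$ forces $x=0$, then $z^p+t^q=0$, and so $z=t=0$.
Hence $h$ vanishes only on $C$. By \eqref{sheets} its leading terms on the two
sheets are
\[
y^{-r(qr-2)}z^N\qquad\text{and}\qquad y^{-r(pr-2)}t^N.
\]
Therefore $1/(AB)=y^{r(pr+qr-4)}=y^{N\beta}$, which is \eqref{goal}.

\emph{Suppose that some exponent is infinite.} By \eqref{sheets}, one of $z,t$
vanishes identically on one sheet, while it is a coordinate on the other. So
$S_1$ and $S_2$ lie in different irreducible components $H_1$ and $H_2$ of the
germ $(H,P)$. The components are disjoint in $\tilde H$, so we may choose $h$
on each of them separately. Define $h_1$ on $H_1$ by the table below. The
relations in it hold on $S_1$ by the equations of $H$, and hence on $H_1$.
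\[
\begin{array}{l|l|l|l}
\text{exponents}&\text{relations on }H_1&h_1&N_1\\ \hline
p=\infty&t=x=0&z&1\\
p<\infty,\ r=\infty&t=0,\ xy=z^p&x=y^{-1}z^p&p\\
p,r<\infty,\ q=\infty&y^rt=z^{pr-1},\ zt=x^r&t=y^{-r}z^{pr-1}&pr-1
\end{array}
\]
In each row the relations show that $h_1$ vanishes only on $C$, and that
$h_1=y^{-N_1\beta_1}z^{N_1}$ on $S_1$, with $\beta_1=1/(p-1/r)$. By symmetry
there is a function $h_2$ on $H_2$, vanishing only on $C$, with
$h_2=y^{-N_2\beta_2}t^{N_2}$ on $S_2$ and $\beta_2=1/(q-1/r)$. Put $N=N_1N_2$.
Let $h$ be $h_1^{N_2}$ over $H_1$, $h_2^{N_1}$ over $H_2$, and $1$ over any
other component. Then $1/(AB)=y^{N(\beta_1+\beta_2)}$. Setting any one of
$1/p,1/q,1/r$ equal to zero in the second expression for $\beta$ gives
$\beta=\beta_1+\beta_2$. So \eqref{goal} holds again.

We now combine \eqref{goal} with Lemma~\ref{support}. For type $T^4_{p,q,r}$
the class $e_2$ generates $L_C$, so $\alpha(P)=\beta=\alpha_4(P)$. For type
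$T^3_{p,q}$ the exponents are $(p+2,q+2,1)$ and $e_2$ has a simple zero, so
\[
\alpha(P)=1+\beta=1+\frac{p+q}{(p+2)(q+2)-p-q-4}=\alpha_3(P).
\]
Inserting the values of $\alpha(P)$ from the three models in
Proposition~\ref{global} gives part (2) of Theorem~\ref{main}. \qed

\end{document}
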